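\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ntn}[prop]{Notation}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{prop}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
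\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Am}{\mathscr{E}_K}
\newcommand{\Rb}{\mathscr{E}_K^\dag}
\newcommand{\hdag}{{}^\dag}

\begin{document}

\title{Arithmetic $\cD$-modules over Laurent series fields:\\ a generic fiber criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a perfect field $k$ of characteristic $p>0$. For realizable varieties over $k((t))$, we show that the finiteness conditions behind Caro's six operations over the bounded Robba ring can be tested on the generic fiber: a coherent complex of arithmetic $\cD$-modules is overcoherent (resp.\ overholonomic) if and only if it becomes so over the Amice field. No Frobenius structure is assumed. Hence every formalism of six operations for overcoherent complexes over the Amice field lifts to the bounded Robba ring.
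\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $\cV$ is a complete discrete valuation ring of characteristic $0$, with uniformizer $\pi$, fraction field $K$ and perfect residue field $k$ of characteristic $p>0$. For varieties over $k((t))$, Berthelot's $p$-adic coefficients are linear over the Amice field $\Am=\cV[[t]]\{1/t\}[1/p]$. By compactifying over $k[[t]]$, Lazda and P\'al \cite{LP16} obtained a finer theory, which is linear over the bounded Robba ring $\Rb\subset\Am$.

Here is what is known about Grothendieck's six operations. Over a perfect field they exist for overholonomic $F$-complexes \cite{CT12,Car15}, which on projective formal schemes are the holonomic ones \cite{Car11}. Imperfect fields are treated in \cite{Car19}. Over $\Rb$, Caro constructed data of coefficients which are stable under the six operations \cite[6.1.5.3, 6.1.5.7, 6.2.3.2]{Car26}. These data are defined by an infinite sequence of coherence conditions over $\cV[[t]]$. They are shown to contain the constant coefficient and, for the second construction, the localizations of isocrystals on generic fibers of smooth $k[[t]]$-schemes. An arbitrary isocrystal with singularities along a horizontal divisor is not shown to belong to them, even if it has a Frobenius structure. Stability of overholonomic complexes under tensor products is also left open \cite[6.2.2.8]{Car26}.

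Liu proved semistable reduction for the $F$-isocrystals of Lazda and P\'al \cite{Liu26a}. He deduced overholonomicity and six operations for complexes of Frobenius type \cite{Liu26b} in the absolute theory of \cite{Car21}, where coefficients also carry a connection in the direction of $t$. Qin \cite{Qin26} constructed six operations on large categories of solid arithmetic $\cD$-modules, whose objects satisfy no coherence condition.

We prove that, on varieties, Caro's conditions impose nothing along $t=0$ beyond coherence. Let $\fP$ be a proper smooth formal scheme over $\cV[[t]]$ and let $\fP_\eta$ be the open part where $t$ is invertible. Let $T$ be a divisor of its reduction containing the fiber $t=0$. Our results are the following.
\begin{enumerate}[(a)]
\item A coherent complex of $\cD^\dag_{\fP}(\hdag T)_\Q$-modules is overcoherent (resp.\ overholonomic) if and only if so is its restriction to $\fP_\eta$. The same is true for the variants ``after any base change'' (see \ref{criterion}).
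\item Let $\fC$ be any system of overcoherent complexes on the generic fibers which is stable under the cohomological operations. Then the coherent complexes over $\Rb$ whose generic fiber lies in $\fC$ admit the six operations on realizable varieties (see \ref{six}).
\item There is such a formalism which contains the overconvergent isocrystals over $\Rb$ on the complement of $T$ having a Frobenius structure over $\Am$. For $\fP$ projective, it also contains the coherent $F$-complexes which are holonomic outside $T$ (see \ref{Frob}).
\end{enumerate}
Statements (a) and (b) involve no Frobenius structure, no condition on exponents and no connection in the direction of $t$. The criterion is not formal: an inverse image of a coherent module can vanish over $\Am$ without being coherent over $\Rb$ (see \ref{Goursat}). Our proof uses the properness of $\fP$. It covers all realizable varieties, but not the pairs $(Y,X)$ of \cite[6.2.2]{Car26} with $X$ non proper.

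\bigskip
The paper has four chapters. In the first one, we consider a solvable connection on the affine line over an overconvergent base. We prove that if its cohomology is finite over the completed base, then it is generically finite over the overconvergent base (see \ref{Fredholm}). With a Frobenius structure, results of this kind follow from local monodromy theorems \cite{Ked06,LP16}. Here the differences of exponents may be Liouville numbers, so no such structure theorem is available. We build a parametrix from polynomials in $x\nabla$ with coefficients in $\Q_p$. The tools are the decomposition of Christol and Mebkhout \cite{CM00} and Dwork's construction of exponents \cite{Dwo97}.

In the second chapter, we characterize coherence by commutation with countable sums (see \ref{compact-coh}). The principle that compactness and complete continuity together give finiteness goes back to Cartan, Serre and Kiehl \cite{Kie67}. It was put in categorical form by Clausen and Scholze \cite{CS22}, and nuclearity is used for rigid cohomology in \cite{Qin26}. A related coherence criterion is in \cite[\S3]{Car16b}.

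In the third chapter, we prove generic coherence of direct images. We also show that compactness can be read off generically from all coordinate projections (see \ref{Deligne}). This adapts the method of Deligne's finiteness theorem in \'etale cohomology \cite{Del77}. In the last chapter, we prove the criterion by induction on the dimension of the support, and we deduce the six operations.

\subsection*{Notation}
As in \cite[\S6]{Car26}, we assume that a power of the Frobenius of $k$ lifts to an automorphism $\sigma$ of $\cV$. We put $\fS=\Spf\cV[[t]]$, for the $p$-adic topology, and $\eta=\Spf\cV[[t]]\{1/t\}$. Formal schemes are smooth, separated and quasi-compact over $\fS$, and products are taken over $\fS$. The reduction of $\fP$ modulo $\pi$ is $P$. The locus $t=0$ in $P$ is $P_s$, and its complements are $P_\eta$ and $\fP_\eta$. \emph{Divisors are reduced and always contain $P_s$.} We write $\fL$ for the formal projective line over $\fS$, and $\A^d\subset L^d_\eta$ for the affine space over $k((t))$.

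\section{Connections on the affine line over an overconvergent base}

\subsection{Norms on the base}

\begin{ntn}
Let $R=\cV[[t]]\{y_1,\dots,y_d\}$. Let $\Omega$ be the fraction field of the completion of $R_{(\pi)}$, with $|p|=1/p$. For $h\in R\setminus\pi R$, put $\widehat A_h=R\{1/h\}[1/p]\subset\Omega$. Each $a\in\widehat A_h$ has expansions $a=\sum_{j\ge j_0}\pi^ja_jh^{-l_j}$ with $a_j\in R$ and $l_j\ge0$. For $\eps>0$, let $\|a\|_\eps$ be the infimum, over these expansions, of $\sup_{a_j\ne0}|\pi|^j\ee^{\eps l_j}$.

The elements of finite norm form a Banach algebra $A_{h,\eps}$, and
\[A_h:=\textstyle\bigcup_\eps A_{h,\eps}=\Gamma(\Spf R,\cO(\hdag V(h))_\Q).\]
To \emph{shrink the base} is to replace $h$ by a multiple lying outside $\pi R$. This does not increase the norms. Neither does decreasing $\eps$, or replacing $R$ by some $R\{1/g\}$. The union of the $A_h$ is dense in $\Omega$.
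\end{ntn}

\begin{lem}\label{interp}
For $a\in A_{h,\eps}$ and $0<\tau\le1$, we have $|a|\le\|a\|_{\tau\eps}\le|a|^{1-\tau}\|a\|_\eps^\tau$.
\end{lem}

\begin{proof}
Let $|a|=|\pi|^{j_0}$. For $j\ge j_0$, let $l_j\ge0$ be minimal such that $a\in h^{-l_j}R[1/p]+\pi^{j+1}R\{1/h\}$. Since $R[1/p]\cap\pi^jR\{1/h\}=\pi^jR$, the differences of successive approximations give an expansion of $a$ with exponents $l_j$. For any other expansion $(a'_i,l'_i)$, we have $l_j\le l'_i$ for some $i\le j$ with $a'_i\neq0$. Hence $\|a\|_\eps=\sup_{j\ge j_0}|\pi|^j\ee^{\eps l_j}$ for every $\eps$, and the lemma follows.
\end{proof}

In particular, if $a\in A_h$ and $|a|<1$, then $\|a\|_\eps<1$ for small $\eps$. So a nonzero element of $A_h$ becomes invertible after shrinking the base.

\begin{ntn}\label{hyp}
For a Laurent series $v=\sum v_lx^l$ with scalar, vector or matrix coefficients, put
\[|v|_u=\sup_l|v_l|\ee^{ul},\qquad \|v\|_{\eps,u}=\sup_l\|v_l\|_\eps\ee^{ul}.\]
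The function $\log|v|_u$ is convex in $u$, and \ref{interp} extends to these norms. Let $A_{h,\eps}\langle x\rangle_u$ be the Banach algebra of power series with $\|v_l\|_\eps\ee^{ul}\to0$. Let $A_h\langle x\rangle^\dag$ be the union of these algebras over $\eps,u>0$. We define $\widehat A_h\langle x\rangle^\dag$ and $\Omega\langle x\rangle^\dag$ in the same way from $|\cdot|_u$.

In this chapter we fix $G\in M_r(A_h\langle x\rangle^\dag)$, and we put $\nabla=d/dx+G$ and $\theta=x\nabla$. The standard basis is $\be_1,\dots,\be_r$. We assume:
\begin{enumerate}
\item[(S)] over $\Omega$, the generic radius of convergence of $\nabla$ at $|x|=1$ is $1$;
\item[(F)] the cokernel of $\nabla$ on $(\widehat A_h\langle x\rangle^\dag)^r$ is a finite $\widehat A_h$-module.
\end{enumerate}
\end{ntn}

\begin{lem}\label{solve}
Let $\ell\ge1$ and $\delta>0$. There exist $u,C,n_0>0$ such that, for all $n\ge0$ and all $i$, we can write $x^n\be_i=\theta^\ell w+v$ in $(\Omega\langle x\rangle^\dag)^r$, where $|w|_u\le C\ee^{\delta n}$ and $v$ is a polynomial of degree $\le n_0$ with $|v|_0\le C\ee^{\delta n}$.
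\end{lem}

\begin{proof}
Consider a linear surjection between countable increasing unions of Banach spaces which sends each step boundedly into a step. By Baire's theorem and the open mapping theorem, the unit ball of a step of the target lifts to a bounded subset of a step of the source.

Apply this to the surjection formed by $\nabla$ and finitely many generators of the cokernel in (F). For any $\delta>0$, the $x^n\be_i$ have preimages of norm $O(\ee^{\delta n})$ in a fixed step. By summing these preimages, we see that the map is still surjective over $\Omega$. Hence $\theta^\ell$ has a finite dimensional cokernel on $(\Omega\langle x\rangle^\dag)^r$.

Apply the same principle to $\theta^\ell$ and a complement of its image. It shows that the projection onto the cokernel is bounded on each step. By density, the polynomials therefore span the cokernel. Choosing a complement made of polynomials gives the statement.
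\end{proof}

\subsection{The Robba part and its exponents}

\begin{empt}\label{CM}
Let $N$ be the differential module over $\Omega$ defined by $\nabla$ on the annulus $0<\log|x|<u_0$. We use the following classical facts, which are valid for small $u_0$ by (S).
\begin{enumerate}[(a)]
\item We have $N=N'\oplus N''$. At $\log|x|=u$, the intrinsic subsidiary radii of $N'$ equal $1$ (the Robba condition), and those of $N''$ have the form $\ee^{-bu}$ with constants $b>0$ (\cite{CM00}, \cite[12.6.2, 12.6.4]{Ked10}).
\item On a module of rank $\le r$ satisfying the Robba condition, $\binom{\theta}{j}=x^j\nabla^j/j!$ has norm at most $C_u(1+j)^r$ for $|\cdot|_u$ (Dwork and Robba, see \cite[18.2.1]{Ked10}).
\item The operator $\theta$ is bijective on $N''$, and its inverse is bounded for each $|\cdot|_u$. Indeed, an extension of the trivial module by $N''$ splits according to the radii, both on the annulus and over the completion of $\Omega(x)$ for $|\cdot|_u$ \cite[12.4.2, 10.6.2]{Ked10}. The bound then comes from the open mapping theorem.
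\end{enumerate}
We may assume $\|G\|_{\eps,u_0}<\infty$ for some $\eps$, and we put $u_1=u_0/2$. Let $\varpi$ be the projector onto $N'$, let $r'$ be the rank of $N'$, and put $\be'_i=\varpi\be_i$.
\end{empt}

\begin{empt}[Functions of $\theta$]
Let $\phi\colon\Z_p\to\Q_p$ be analytic on each disc $a+p^m\Z_p$. Let $\|\phi\|_m$ be the maximum of the Gauss norms of the series $\phi(a+p^mz)$. By Amice's theorem \cite{Ami64}, the polynomials $\lfloor j/p^m\rfloor!\binom zj$ form an orthonormal basis for this norm. By \ref{CM}(b), the Mahler expansion therefore defines a ring homomorphism $\phi\mapsto\phi(\theta)$ into the operators on $N'$, with
\begin{equation}\label{calculus}
|\phi(\theta)v|_u\le C_u\,p^{rm}\|\phi\|_m|v|_u .
\end{equation}
We have $\phi(\theta)x^n=x^n\phi(\theta+n)$. The same applies to $(\det N')^\vee$ and to the trivial module.

For $a\in\Z_p$, let $\Pi_{m,a}$ be the projector given by the characteristic function of $a+p^m\Z_p$. We say that the vectors in its image have \emph{weight} $a$ modulo $p^m$. They are the eigenvectors for $\zeta^a$ of $\sum_j(\zeta-1)^j\binom\theta j$, where $\zeta$ is a primitive $p^m$th root of unity. By Leibniz's rule, weights add under horizontal multilinear maps.

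Let $\langle a\rangle_m$ be the least archimedean absolute value of an integer congruent to $a$ modulo $p^m$. A function $f$ of weight $a$ only involves the $x^l$ with $l\equiv a$, so
\begin{equation}\label{gap}
|f|_{u_1}\le\ee^{-u_1\langle a\rangle_m/2}\max(|f|_{u_1/2},|f|_{3u_1/2}).
\end{equation}
\end{empt}

The proof of the next lemma follows Dwork's construction of exponents (\cite{Dwo97}, \cite[13.5]{Ked10}).

\begin{lem}\label{exponents}
Suppose $r'>0$. After renumbering the $\be_i$, there exist $\alpha_1,\dots,\alpha_{r'}\in\Z_p$ and $C>1$ such that, for $m\ge1$, $a\in\Z_p$, $i\le r'$ and $j\le r$,
\[
|\Pi_{m,\alpha_i}\be'_i|_{u_1}\ge C^{-m},\qquad
|\Pi_{m,a}\be'_j|_{u_1}\le C^m\max_{i\le r'}\ee^{-u_1\langle a-\alpha_i\rangle_m/2}.
\]
\end{lem}

\begin{proof}
We may assume $\be'_1\wedge\dots\wedge\be'_{r'}\ne0$. Take a nonzero section $\omega$ of $(\det N')^\vee$, and consider the function
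\[d_m=\langle\Pi_{m,\beta}\,\omega,\ \Pi_{m,\alpha_1}\be'_1\wedge\dots\wedge\Pi_{m,\alpha_{r'}}\be'_{r'}\rangle .\]
Each projector of index $m$ is a sum of projectors of index $m+1$. By the ultrametric inequality, we can choose the $p$-adic digits of $\beta$ and of the $\alpha_i$ successively so that $|d_m|_{u_1}\ge|d_0|_{u_1}>0$.

Let $d_{m,i}$ be obtained from $d_m$ by substituting $\Pi_{m,a}\be'_j$ for $\Pi_{m,\alpha_i}\be'_i$. By \eqref{calculus}, all these functions and all their factors have norm $\ee^{O(m)}$ at $u_1/2$, $u_1$ and $3u_1/2$. This gives the first inequality.

Put $\gamma=\beta+\sum\alpha_i$. Then $d_m$ has weight $\gamma$, so $\langle\gamma\rangle_m=O(m)$ by \eqref{gap}. As $d_{m,i}$ has weight $\gamma+a-\alpha_i$, we get $|d_{m,i}|_{u_1}\le\ee^{O(m)-u_1\langle a-\alpha_i\rangle_m/2}$. We conclude by Cramer's rule $d_m\Pi_{m,a}\be'_j=\sum_id_{m,i}\Pi_{m,\alpha_i}\be'_i$.
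\end{proof}

\begin{lem}\label{NL}
We have $v_p(n+\alpha_i)=o(n)$ as $n\to+\infty$.
\end{lem}

\begin{proof}
Put $f_m=\Pi_{m,\alpha_i}\be'_i$, and let $x^{l_m}$ be a dominant monomial of $f_m$ at $u_1$. Compare the lower bound of \ref{exponents} with the upper bounds \eqref{calculus} at $u_1/2$ and $3u_1/2$. We obtain a constant $C_1$ such that $|l_m|\le C_1m$ and the coefficient of $x^{l_m}$ has norm at least $\ee^{-C_1m}$. Choose $\ell$ with $p^{\ell-r}\ge\ee^{C_1+2}$.

Suppose that $v_p(n+\alpha_i)\ge\delta n$ for some $\delta>0$ and infinitely many $n$. We may decrease $\delta$ so that $C_1\delta\le1/2$ and $\delta(C_1+1+r\log p)<u_1/2$. For such an $n$, put $m=\lfloor\delta n\rfloor$ and apply $\Pi_{m,0}\varpi$ to the identity of \ref{solve}. Since $\alpha_i\equiv-n$ modulo $p^m$, we get
\[x^nf_m=\Pi_{m,0}\theta^\ell\varpi w+\Pi_{m,0}\varpi v .\]
Consider the coefficient of $x^{n+l_m}$, where $n+l_m\ge n/2$. Use \eqref{calculus} at a small $u>0$ for the first term and at $u_1$ for the second. This yields
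\[\ee^{-C_1m}\le C_2\,\ee^{\delta n}\max\bigl(p^{(r-\ell)m},\ p^{rm}\ee^{-u_1n/2}\bigr),\]
with $C_2$ independent of $n$. By the choice of $\ell$ and $\delta$, this fails for large $n$.
\end{proof}

\subsection{Construction of a parametrix}

For $n\in\Z$, put $g_{n,i}=(\theta+n)^{-1}(\be_i-\be'_i)\in N''$. Since $\theta+n=x^{-n}\theta x^n$, these vectors exist by \ref{CM}(c), and they are bounded in $n$ for each $|\cdot|_u$.

\begin{lem}\label{Riesz}
After shrinking the base, there is an $\eps$ such that the $\be'_i$ and the $g_{n,i}$ are Laurent series over $A_{h,\eps}$ which converge for $\|\cdot\|_{\eps,u_1}$, with norms bounded independently of $n$.
\end{lem}

\begin{proof}
Put $\theta_0=x\,d/dx$. For $A=\Omega$ or $A_{h,\eps}$, let $\cB(A)$ be the Banach algebra of series $\sum_{l\in\Z}x^l\phi_l(\theta_0)$, where the $\phi_l\colon\Z_p\to M_r(A)$ are continuous and $\|\phi_l\|_{\sup}\ee^{u_1l}\to0$. The product is given by $\phi(\theta_0)x^l=x^l\phi(\theta_0+l)$. Let $\cB^\dag$ be the union of all the $\cB(A_{h,\eps})$. It contains $\theta$ and is dense in $\cB(\Omega)$.

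Let $N_1$ be the completion of $N$ for $|\cdot|_{u_1}$. Then $\cB(\Omega)$ is isometric to the algebra of bounded operators $b$ on $N_1$ such that $n\mapsto x^{-n}bx^n$ is $p$-adically uniformly continuous. Indeed, the $\phi_l(n)$ are the coefficients of the vectors $x^{-n}b(x^n\be_i)$. This continuity condition passes to inverses. If $b\in\cB^\dag$ is invertible on $N_1$, we can thus choose $b'\in\cB^\dag$ such that $1-bb'$ and $1-b'b$ have norm $<1$. By \ref{interp}, they have norm $<1$ in some $\cB(A_{h,\eps})$. Hence $b^{-1}\in\cB^\dag$.

For a large integer $s$, consider
\[\Theta=\prod_{a=0}^{p^{s+1}-1}\frac{(\theta-a)^2}{(\theta-a)^2-p^{2s+1}} .\]
On $(1-\varpi)N_1$ the $(\theta-a)^{-1}$ are uniformly bounded. So the denominators are invertible there, and $\Theta-1$ has norm $<1$. Next, each polynomial $(z-a)^2-p^{2s+1}$ has constant absolute value on each disc of radius $p^{-s-1}$ centered in $\Z_p$. So the denominators are invertible on $\varpi N_1$, and there $\Theta=\phi(\theta)$ with $\|\phi\|_{s+1}\le|p|$. By \eqref{calculus}, $\Theta^n\to0$ on $\varpi N_1$.

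It follows that $\Theta\in\cB^\dag$ and that some power of $\Theta^2-\Theta$ has norm $<1$. By \ref{interp}, the latter holds in some $\cB(A_{h,\eps})$. The sequence $z^{p^n}$ is Cauchy in $\Z_p[z]$ for the $(p,z^2-z)$-adic topology, so $\Theta^{p^n}$ converges in this algebra. Its limit is $1-\varpi$. Therefore $\varpi$ and $(\theta(1-\varpi)+\varpi)^{-1}(1-\varpi)$ belong to $\cB^\dag$. We conclude by applying them to the $x^n\be_i$.
\end{proof}

\begin{prop}\label{parametrix}
After shrinking the base, there exist $\kappa\in(0,1)$ and $A_h$-linear operators $H$ and $J=1-\nabla H$ on $(A_h\langle x\rangle^\dag)^r$ with the following property. For each $u\in(0,u_1]$ and all small enough $\eps$, the images of the $x^n\be_i$ lie in $(A_{h,\eps}\langle x\rangle_u)^r$ and
\[\|H(x^n\be_i)\|_{\eps,u}=O(\ee^{2un}),\qquad\|J(x^n\be_i)\|_{\eps,u}=O(\ee^{\kappa un}).\]
\end{prop}

\begin{proof}
It suffices to define $H$ on monomials, since the estimates extend it by continuity.

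1) Let $n$ be large. Put $n'=\lfloor n/2\rfloor$, and let $m_0$ be minimal with $p^{m_0}>2n'+1$. Define two polynomials over $\Q_p$, of degree $O(n)$:
\[b_n(z)=\prod_{i=1}^{r'}\binom{z-\alpha_i+n'}{2n'+1}^{r+1},\qquad c_n(z)=\frac{1-b_n(z)/b_n(-n)}{z+n}.\]
Each binomial factor has norm $\le1$ for $\|\cdot\|_{m_0}$ and vanishes at the $\alpha_i+l$ with $|l|\le n'$.

Among the numbers $n+\alpha_i+l$ with $|l|\le n'$, let $l_0$ give one of largest valuation. The others have valuation at most $v_p(l-l_0)$, so their product has valuation at most $v_p((2n'+1)!)$. By \ref{NL}, we get $|b_n(-n)|^{-1}=\ee^{o(n)}$. Hence $\|c_n\|_{m_0}\le p^{m_0}|b_n(-n)|^{-1}=\ee^{o(n)}$.

2) We claim that $|b_n(\theta)\be'_j|_{u_1}=O(\ee^{-cn})$ for some $c\in(0,u_1)$. We may assume $r'>0$. With $C$ as in \ref{exponents}, fix $\delta>0$ such that $(p^rC)^\delta<\ee^{u_1/4}$. Put $m=\lfloor\delta n\rfloor$ and write $\be'_j=\sum_a\Pi_{m,a}\be'_j$.
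\begin{itemize}
\item If $\langle a-\alpha_i\rangle_m>n'$ for all $i$, then \eqref{calculus} and \ref{exponents} bound $|b_n(\theta)\Pi_{m,a}\be'_j|_{u_1}$ by $O(p^{rm}C^m\ee^{-u_1n/4})$.
\item Otherwise $b_n$ has a zero of order at least $r+1$ in $a+p^m\Z_p$. Its Gauss norm on this disc is then at most $p^{(m_0-m)(r+1)}$, and \eqref{calculus} gives the bound $O(n^{r+1}p^{-m})$.
\end{itemize}
This proves the claim. We also have $|b_n(\theta)\be'_j|_{u'}=O(n^r)$ for each $u'\in(0,u_1]$. By convexity, letting $u'$ tend to $0$, we obtain
\begin{equation}\label{decay}
|b_n(\theta)\be'_j|_u\le\ee^{-cnu/u_1+o(n)}\qquad(0<u\le u_1).
\end{equation}

3) Put $w_{n,i}=x^n(c_n(\theta)\be'_i+g_{n,i})$. Then $|w_{n,i}|_u\le\ee^{un+o(n)}$ for each $u\in(0,u_1]$, and
\[\theta w_{n,i}=x^n\be_i-x^nb_n(\theta)\be'_i/b_n(-n).\]
Write $w_{n,i}=w^+_{n,i}+w^-_{n,i}$, where $w^-_{n,i}$ collects the negative powers of $x$. As $|w^-_{n,i}|_u\le|w_{n,i}|_{u'}$ for $0<u'\le u$, we have $|w^-_{n,i}|_u\le\ee^{o(n)}$.

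Set $H(x^{n-1}\be_i)=w^+_{n,i}$ for large $n$, and $H(x^{n-1}\be_i)=0$ otherwise. For large $n$,
\[xJ(x^{n-1}\be_i)=x^nb_n(\theta)\be'_i/b_n(-n)+\theta w^-_{n,i}.\]
With \eqref{decay}, this gives
\[|H(x^n\be_i)|_u\le\ee^{un+o(n)},\qquad|J(x^n\be_i)|_u\le\ee^{(1-c/u_1)un+o(n)}.\]

4) Take $\eps$ as in \ref{Riesz}. The operator $\binom\theta j$ has norm $\ee^{O(j)}$ for $\|\cdot\|_{\eps,u_1}$. The polynomial $c_n$ has degree $O(n)$, and its Mahler coefficients lie in $\Q_p$ and have size $\ee^{o(n)}$. So $w_{n,i}$, $H(x^n\be_i)$ and $J(x^n\be_i)$ converge for $\|\cdot\|_{\eps,u_1}$, with norm $\ee^{O(n)}$. The last two are power series, so they satisfy the same bound for $u\le u_1$. Fix $\kappa$ with $1-c/u_1<\kappa<1$. For a given $u$, we conclude from step 3) and \ref{interp}, with $\tau$ small.
\end{proof}

\begin{thm}\label{Fredholm}
Assume \textup{(S)} and \textup{(F)}. After shrinking the base, the complex
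\[\nabla\colon(A_h\langle x\rangle^\dag)^r\to(A_h\langle x\rangle^\dag)^r\]
is homotopy equivalent to a complex of two finite free $A_h$-modules. The same matrices give such an equivalence after shrinking further, and after replacing $R$ by any $R\{1/g\}$.
\end{thm}

\begin{proof}
Put $E=(A_h\langle x\rangle^\dag)^r$. Write $J=J_0+J_1$, where $J_0$ agrees with $J$ on the $x^n\be_i$ with $n<n_1$ and kills the other monomials. For large $n_1$ and all small $\eps$, the operator $J_1$ has norm $\le1/2$ on $(A_{h,\eps}\langle x\rangle_{u_1})^r$. It also sends $(A_{h,\eps}\langle x\rangle_{\kappa u})^r$ into $(A_{h,\eps}\langle x\rangle_u)^r$ when $\eps$ is small in terms of $u\le u_1$. So any element of $E$ is sent into a step of radius $u_1$ by some power of $J_1$. Hence $\sum J_1^n$ converges on $E$ to an inverse of $1-J_1$.

Let $A_h^s\to E$ be given by the $J(x^n\be_i)$ with $n<n_1$. Since $\nabla H+J_0=1-J_1$, the map $E\oplus A_h^s\to E$ formed with $\nabla$ has a continuous section. Our complex is therefore homotopy equivalent to $E_0\to A_h^s$, where $E_0$ is the kernel of that map.

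The module $E_0$ is the image of a continuous projector. The matrix of this projector on monomials has rank at most $r+s$, because $\nabla$ has a kernel of dimension at most $r$ over $\Omega$. Shrink the base so that a nonzero minor of maximal size is invertible. The corresponding columns are then a basis of $E_0$. All the estimates used persist when the norms on the base decrease, which gives the last assertion.
\end{proof}

\section{Coherence and countable sums}

\subsection{Review of the cohomological operations}

\begin{ntn}
For a divisor $T$ of $P$, put
\[\sD(\fP,T)=\underrightarrow{LD}^{\mathrm b}_{\Q,\mathrm{qc}}(\widehat\cD^{(\bullet)}_{\fP/\fS}(T)),\qquad\sD(\fP)=\sD(\fP,P_s).\]
The objects are bounded complexes of inductive systems which are quasi-coherent at each level. By \cite[4.2.2]{Ber02},
\begin{equation}\label{Hom}
\Hom(\cM,\cN)=\varinjlim_{\lambda,\chi}\Hom_{D}(\cM,\chi^*\lambda^*\cN).
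\end{equation}
Here $D$ is the derived category, $\lambda$ and $\chi$ are increasing maps $\mathbb N\to\mathbb N$ with $\lambda(m)\ge m$, the functor $\lambda^*$ reindexes the levels, and $\chi^*$ multiplies the transition maps by powers of $p$. We write $\otimes$ for the completed derived tensor product, $\un\in\sD(\fP)$ for its unit, and $\varinjlim$ for the limit over the levels with $p$ inverted.
\end{ntn}

\begin{empt}\label{review}
We use the following known results.
\begin{enumerate}[(a)]
\item For $Y\subset P$ locally closed, write $\cM_Y=\mathbb R\underline\Gamma^\dag_Y\cM=\cM\otimes\un_Y$. This only depends on $Y\cap P_\eta$, and it is built by finitely many cones from localizations outside divisors. We have $(\cM_Y)_{Y'}=\cM_{Y\cap Y'}$. For $Y'$ closed in $Y$, we have a triangle $\cM_{Y'}\to\cM_Y\to\cM_{Y\setminus Y'}$. These functors commute with $f^!$ and $f_+$. For a closed immersion $i\colon\fX\to\fP$ we have $\cM_X=i_+i^!\cM$. See \cite[5.1.4, 5.2.1]{Car26}. We say that $\cM$ is \emph{supported on $Y$} if $\cM\cong\cM_Y$. The category $\sD(\fP,T)$ is the full subcategory of complexes supported on $P\setminus T$.

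\item Quasi-coherent complexes satisfy the projection formula, and base change for projections of products (\cite[9.4.3, 9.4.4]{Car25}, \cite[\S5]{Abe14}). The direct image by such a projection is computed by the relative de Rham complex.

\item We call \emph{$T$-coherent} the coherent objects of $\sD(\fP,T)$, and \emph{coherent} the $P_s$-coherent ones. The functor $\varinjlim$ identifies the $T$-coherent complexes with $D^{\mathrm b}_{\mathrm{coh}}(\cD^\dag_{\fP/\fS}(\hdag T)_\Q)$. The condition is local. It is preserved by cones, direct summands, exterior products and localization outside a larger divisor. If the divisor on the source is pulled back from the target, it is preserved by smooth $f^!$ and proper $f_+$. The Berthelot--Kashiwara theorem holds. A $T$-coherent complex which vanishes on $\fP\setminus T$ is zero. See \cite[Chapters 8 and 9]{Car25}.

\item We call a $T$-coherent complex \emph{$T$-lisse} if its cohomology sheaves are $\cO_\Q$-coherent on $\fP\setminus T$. These sheaves then come from overconvergent isocrystals, and they are locally projective of finite type over $\cO(\hdag T)_\Q$ \cite[3.1.2.12, 3.1.2.13]{Car26}. By the transposition isomorphism \cite[1.3]{Ber00}, the tensor product of a $T$-lisse complex and a $T$-coherent complex is $T$-coherent.

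\item The complexes $\un_Y$ are coherent \cite[5.1.4.3]{Car26}. Let $f\colon\fQ\times\fX\to\fQ$ be the projection, with $\fQ$ and $\fX$ proper. If $\Gamma$ is the image of a section over an open set $U\subset Q_\eta$, then the trace map induces an isomorphism $f_+((f^!\un)_\Gamma)\to\un_U$ \cite[6.2.2.1]{Car26}.

\item The \emph{overcoherent} complexes form the largest class of coherent complexes which is stable under smooth $f^!$ and localization outside divisors. Requiring also stability under the duality $\DD$ gives the \emph{overholonomic} complexes. Requiring moreover stability under the base changes of \cite[6.1.1]{Car26} gives the variants \emph{after any base change}. These four classes are triangulated. Overcoherence is preserved by $f^!$, by proper $f_+$, by $\cM\mapsto\cM_Y$ and by cohomology. See \cite[6.1.2, 6.1.3.6]{Car26}.
\end{enumerate}
Let $U\subset P$ be open. By functoriality, any map $\cM_{P\setminus U}\to\cN_U$ factors through $(\cN_U)_{P\setminus U}=0$. Hence
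\begin{equation}\label{orth}
\Hom(\cM,\cN_U)=\Hom(\cM_U,\cN_U).
\end{equation}
\end{empt}

\subsection{The affine case}

\begin{empt}\label{affine}
Let $\fP$ be affine. The rings $D^{(m)}=\Gamma(\fP,\widehat\cD^{(m)}_{\fP/\fS}(T))$ are noetherian, $p$-adically complete and without $p$-torsion. Put $D^\dag=\varinjlim D^{(m)}_\Q$.

The functor $\mathbb R\Gamma(\fP,-)$ and the completed extension of scalars identify quasi-coherent complexes with derived $p$-complete complexes of $D^{(\bullet)}$-modules. Indeed, the adjunction maps are maps between derived complete complexes, and they are isomorphisms modulo $\pi$ because $P$ is affine. This identification commutes with $\lambda^*$ and $\chi^*$, so it describes $\sD(\fP,T)$. If $M^{(\bullet)}$ corresponds to $\cM$, we put
\[\Gamma^i(\cM)=\varinjlim H^i(M^{(m)})_\Q=H^i(\fP,\varinjlim\cM)=\Hom(\widehat\cD^{(\bullet)}_{\fP/\fS}(T),\cM[i]).\]

Derived complete modules include the finite $D^{(m)}$-modules. They are stable under kernels, cokernels and products, hence under intersections. They satisfy Nakayama's lemma: $H=pH$ implies $H=0$ \cite[Tag 091N]{Stacks}.

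Suppose that a derived complete module $H$ is an increasing countable union of derived complete submodules $H_n$. Baire's theorem, applied in the separated quotient of $H$, gives $p^sH\subset H_n+p^{s+1}H$ for some $n$ and $s$. Then $p^sH\subset H_n$ by Nakayama's lemma (compare \cite{Bha19}). Apply this to the kernels of the transition maps multiplied by powers of $p$. We find that \emph{a system of derived complete modules killed by $\varinjlim$ is zero in $\sD(\fP,T)$.}
\end{empt}

\begin{lem}\label{limit}
With notation \ref{affine}, if all the $\Gamma^i(\cM)$ are finitely presented over $D^\dag$, then $\cM$ is $T$-coherent.
\end{lem}

\begin{proof}
By truncation, we may assume that $M^{(\bullet)}$ is a system of modules. A presentation of its limit descends to some level $m_0$. It gives a finite $D^{(m_0)}$-module $M_0$ and maps $D^{(m)}\otimes_{D^{(m_0)}}M_0\to M^{(m)}$, for $m\ge m_0$, which are bijective in the limit. Their kernel and cokernel are zero in $\sD(\fP,T)$ by \ref{affine}.
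\end{proof}

\subsection{Compactness along a subscheme}

\begin{empt}[Sums]
Call a sequence $(\cN_n)$ of $\sD(\fP)$ \emph{bounded} if its terms can be represented in a fixed range of degrees. Such a sequence has a direct sum, given at level $m$ by $\bigoplus_{n\le m}\cN_n^{(m)}$.

Indeed, replacing $\cN_n$ by zero at the levels $m<n$ does not change its isomorphism class. After this replacement, $\Hom_D(\cN_n,\chi^*\lambda^*\cF)$ only depends on the values of $\lambda$ and $\chi$ for $m\ge n$. Given pairs $(\lambda_n,\chi_n)$, there is a single pair which dominates each $(\lambda_n,\chi_n)$ for $m\ge n$. So the limit in \eqref{Hom} commutes with the product over $n$.

A functor of finite amplitude which is computed level by level preserves bounded sequences and their sums. This applies to localization outside a divisor, to base change, and to $f^!$ and $f_+$ for projections and open immersions. By taking cones, it applies to $\cM\mapsto\cM_Y$.
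\end{empt}

\begin{dfn}
An additive functor from $\sD(\fP)$ to abelian groups is \emph{continuous} if it preserves the sums of bounded sequences. For $Y\subset P$ locally closed, we say that $\cM$ is \emph{compact along $Y$} if $\cN\mapsto\Hom(\cM,\cN_Y)$ is continuous.
\end{dfn}

\begin{empt}\label{formal}
A subfunctor of a continuous functor is continuous. Indeed, continuity means that each element of its value on $\bigoplus\cN_n$ is killed by the projection onto $\bigoplus_{n>n_0}\cN_n$ for some $n_0$.

The complexes which are compact along $Y$ form a triangulated category. Compactness along $Y$ implies compactness along any locally closed subset of $Y$. Conversely, by the five lemma, it follows from compactness along a closed subset of $Y$ and along its complement. In particular, it passes to finite unions of open sets.
\end{empt}

\begin{lem}\label{coh-compact}
If $\cM_{P\setminus T}$ is $T$-coherent, then $\cM$ is compact along $P\setminus T$.
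\end{lem}

\begin{proof}
By \eqref{orth}, we may work in $\sD(\fP,T)$. The Mayer--Vietoris sequences for open formal subschemes pass to the limit \eqref{Hom}, so we may assume that $\fP$ is affine. The functors $\Gamma^i$ are continuous, which settles the case of a bounded complex of finite free modules. In general, $\cM$ receives a map from such a complex whose cone lies in arbitrarily negative degrees. This cone has no maps to objects lying in a given range of degrees.
\end{proof}

\begin{prop}\label{compact-coh}
Let $\cM$ belong to the triangulated category generated by the $T'$-coherent complexes, for all divisors $T'\supset T$. If $\cM$ is compact along $P\setminus T$, then $\cM$ is $T$-coherent.
\end{prop}

\begin{proof}
Restriction along an open immersion $j$ has the right adjoint $j_+=\mathbb Rj_*$, which preserves sums. So the hypotheses are local. We may assume that $\fP$ is affine and that the divisors involved are principal. We use notation \ref{affine}, and we write $\alpha$ for the transition maps and $M/p^N$ for the cone of $p^N$. Consider the condition:
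\begin{enumerate}
\item[$(*)$] For each $m$, there exist $m'\ge m$ and $s$ such that, for all $i$ and $N$, the image of
\[p^s\alpha\colon H^i(M^{(m)}/p^N)\to H^i(M^{(m')}/p^N)\]
lies in a finite $D^{(m')}$-submodule.
\end{enumerate}

1) By \eqref{Hom}, the condition is invariant under isomorphism. Let us check that it is stable under extensions $M'\to M\to M''$. Choose $(m',s)$ for $M''$ and $m$. By noetherianity, the image of $p^s\alpha$ in $H^i(M^{(m')}/p^N)$ lies in the sum of a finite submodule and of the image of $H^i(M'^{(m')}/p^N)$. We then apply $(*)$ to $M'$ and $m'$.

2) A $T'$-coherent complex satisfies $(*)$. By 1), we may assume that it is a system of finite modules over the rings $D'^{(m)}=\Gamma(\fP,\widehat\cD^{(m)}_{\fP/\fS}(T'))$. Let $g$ lift an equation of $T'$, and put $y_m=p/g^{p^{m+1}}$. The left $D^{(m)}$-module $D'^{(m)}/p^N$ is generated by the powers of $y_m$. Since $y_m^p=p^{p-1}y_{m+1}$, the element $y_m$ is nilpotent modulo $p^N$ at level $m+1$. So $m'=m+1$ and $s=0$ are suitable. It follows that $\cM$ satisfies $(*)$.

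3) Suppose that $\Gamma^i(\cM)=0$ for $i>0$. We show that $\Gamma^0(\cM)$ is finitely generated. By \ref{affine}, we may assume that $M^{(\bullet)}$ lies in degrees $\le0$. Put $H^{(m)}=H^0(M^{(m)})$. For $m\ge n$, let $I_n^{(m)}$ be the smallest derived complete $D^{(m)}$-submodule of $H^{(m)}$ containing $\alpha H^{(n)}$. For $m<n$, put $I_n^{(m)}=H^{(m)}$.

The system $Q_n=H/I_n$ vanishes at the levels $m\le n$, so the projections define a map $\cM\to\bigoplus Q_n$. By compactness, one of its components is zero. For this $n$ we have $\varinjlim Q_n=0$.

Let $(n',s_0)$ be given by $(*)$ for the level $n$. By \ref{affine}, there exist $m\ge n'$ and $s$ with $p^s\alpha H^{(n')}\subset I_n^{(m)}$. Apply $(*)$ with $N=s_0+s+1$. We get a finite submodule $G\subset H^{(m)}$ such that
\[p^{s_0}\alpha H^{(n)}\subset G+p^N\alpha H^{(n')}\subset G+p^{s_0+1}I_n^{(m)}.\]
The right hand side is derived complete, so it contains $p^{s_0}I_n^{(m)}$. Nakayama's lemma gives $p^{s_0}I_n^{(m)}\subset G$. Hence $p^{s_0}I_n^{(m')}\subset D^{(m')}\alpha G$ for all $m'\ge m$. As $\varinjlim Q_n=0$, the image of $G$ generates $\Gamma^0(\cM)$.

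4) Choose a map from a finite free module to $\cM$ which is surjective on $\Gamma^0$. Its cone is compact, satisfies $(*)$, and has $\Gamma^i=0$ for $i\ge0$. By iterating, we find for each $i$ a bounded complex of finite free modules with the same $\Gamma^i$ as $\cM$. So $\Gamma^i(\cM)$ is finitely presented, and \ref{limit} applies.
\end{proof}

\begin{coro}\label{change}
Let $T$ and $T'$ be two divisors, and let $Y$ be closed in $P\setminus T$ and disjoint from $T'$. A $T'$-coherent complex supported on $Y$ is $T$-coherent.
\end{coro}

\begin{proof}
It is $(T\cup T')$-coherent. It is compact along $P\setminus T'$ by \ref{coh-compact}, and along $P\setminus(T\cup Y)$ by \eqref{orth}. These two open sets cover $P\setminus T$, so \ref{compact-coh} applies.
\end{proof}

\begin{ntn}\label{perf}
Extend $\sigma$ to a Frobenius lifting of $\cV[[t]]\{1/t\}$, and let $\cW$ be the $p$-adic completion of $\varinjlim_\sigma\cV[[t]]\{1/t\}$. It is a complete discrete valuation ring, whose residue field is the perfect closure of $k((t))$.
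\end{ntn}

\begin{coro}\label{descent}
Let $\fX$ be smooth over $\eta$ and let $\cM$ be a $T$-coherent complex on $\fX$. If its base change $\cM_\cW$ is overcoherent, then so is $\cM$.
\end{coro}

\begin{proof}
Base change commutes with smooth inverse images and with localization. So it suffices to show that $\cM$ is coherent when $\cM_\cW$ is. The map $\fX_\cW\to\fX$ is a homeomorphism, and $\cW$ is the completion of a free $\cV[[t]]\{1/t\}$-module with a basis containing $1$. Thus any $\cN$ is functorially a direct summand of $\cN_\cW$, after restriction of scalars. Hence $\Hom(\cM,\cN)$ is a subfunctor of $\Hom(\cM_\cW,\cN_\cW)$. The latter is continuous by \ref{coh-compact}, whose proof is valid over $\cW$. We conclude by \ref{formal} and \ref{compact-coh}.
\end{proof}

\section{Direct images}

In this chapter $\fP$, $\fQ$ and $\fX$ are proper over $\fS$.

\subsection{Projections and graphs}

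\begin{empt}\label{unbranched}
Let $f\colon\fP=\fQ\times\fX\to\fQ$ be the projection. We say that a locally closed $Y\subset P_\eta$ is \emph{unbranched over $Q$} if the diagonal is open in the topological space of $Y\times_QY$. This holds if $Y\to Q$ is an immersion.

It also holds over a dense open subset of $Q$, if $Q$ is irreducible and the generic fiber of $Y\to Q$ is finite. Indeed, the generic fiber of $Y\times_QY$ is then discrete. So the closure of the complement of the diagonal meets the diagonal only above a proper closed subset of $Q$.
\end{empt}

\begin{lem}\label{summand}
With notation \ref{unbranched}, the following properties hold.
\begin{enumerate}[(a)]
\item If $Y$ is unbranched over $Q$, then $\cM_Y$ is functorially a direct summand of $(f^!f_+\cM_Y)_Y$. In particular, $f_+$ is faithful on complexes supported on $Y$.
\item The map $\Hom(\cM,f^!\cN)\to\Hom(f_+\cM,f_+f^!\cN)$ is injective.
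\end{enumerate}
\end{lem}

\begin{proof}
Let $q_1,q_2$ be the projections of $\fP\times_\fQ\fP$, and let $\Delta$ be its diagonal. By \ref{review}(a) and (b), we have $f^!f_+\cM=q_{1+}q_2^!\cM$ and $q_{1+}((q_2^!\cM)_\Delta)=\cM$.

(a) We get $(f^!f_+\cM_Y)_Y=q_{1+}((q_2^!\cM)_{Y\times_QY})$. The diagonal of $Y$ is open and closed in $Y\times_QY$, so it contributes the direct summand $\cM_Y$.

(b) The map $(q_2^!\cM)_\Delta\to q_2^!\cM$ defines a natural transformation $\nu\colon\mathrm{id}\to f^!f_+$. We have $q_2^!f^!\cN=q_1^!f^!\cN$. So the projection formula identifies $\nu_{f^!\cN}$ with the tensor product of $f^!\cN$ and the map $q_{1+}((q_1^!\un)_\Delta)\to q_{1+}q_1^!\un$. This map has a retraction by \ref{review}(e). If $\psi\colon\cM\to f^!\cN$ satisfies $f_+\psi=0$, then $\nu_{f^!\cN}\circ\psi=0$, and hence $\psi=0$.
\end{proof}

\begin{prop}\label{Deligne}
Let $\cM\in\sD(\fL^N)$. Suppose that, for each coordinate projection $f\colon\fL^N\to\fL^d$ with $0\le d\le N$, the complex $f_+\cM$ is compact along a dense open set. Then $\cM$ is compact along $L^N$.
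\end{prop}

\begin{proof}
By \ref{formal}, there is a largest open subset of $L^N_\eta$ along which $\cM$ is compact. Suppose that its complement $W$ is nonempty, of dimension $d$. Among the coordinates, choose a transcendence basis for the function field of a component of dimension $d$. For the corresponding projection $f$, the generic fiber of $W$ is finite and nonempty. Choose a dense open $V\subset L^d_\eta$ such that $f_+\cM$ is compact along $V$ and $Y=W\cap f^{-1}(V)$ is unbranched.

For $\cN\in\sD(\fL^N)$, put $\cN'=f^!f_+\cN_Y$. We have a triangle
\[\cN'_Y\to\cN'\to\cN'_{f^{-1}(V)\setminus Y}.\]
Apply $\Hom(\cM,-)$. The third term gives a continuous functor of $\cN$, by the definition of $W$. So does the second, by \ref{summand}(b) and \ref{formal}, because $f_+\cN'$ is supported on $V$. Hence so does the first. By \ref{summand}(a), $\cM$ is compact along $Y$. It is therefore compact along $f^{-1}(V)$, which meets $W$. This is a contradiction.
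\end{proof}

\begin{ntn}
Let $U=P\setminus T$ be the complement of a divisor, and let $\phi\colon U\to\A^d$ be a morphism. Let $\Gamma\subset P\times L^d$ be its graph, and let $\pr_1,\pr_2$ be the projections of $\fP\times\fL^d$. We put
\[\gamma_\phi\cM=(\pr_1^!\cM)_\Gamma,\qquad\phi_+\cM=\pr_{2+}\gamma_\phi\cM.\]
These complexes only depend on $\cM_U$, and $(\phi_+\cM)_V=\phi_+(\cM_{\phi^{-1}(V)})$. If $\phi$ is the restriction of a morphism $f\colon\fP\to\fL^d$, then $\phi_+\cM=f_+\cM_U$ by \ref{review}(a).
\end{ntn}

\begin{lem}\label{graph}
The following properties hold.
\begin{enumerate}[(a)]
\item We have $\pr_{1+}\gamma_\phi\cM\cong\cM_U$, functorially in $\cM$.
\item For a coordinate projection $f\colon\fL^d\to\fL^{d'}$, we have $f_+\phi_+\cM\cong(f\phi)_+\cM$.
\item If $\cM$ is $T$-coherent, then $\gamma_\phi\cM$ is $\pr_1^{-1}(T)$-coherent.
\end{enumerate}
\end{lem}

\begin{proof}
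By the projection formula, (a) reduces to the case $\cM=\un$, which is \ref{review}(e). For (b), apply (a) on $\fP\times\fL^{d'}$ to the complex $\gamma_{f\phi}\cM$ and to the remaining coordinates of $\phi$.

For (c), note that $\Gamma$ is closed in $\pr_1^{-1}(U)$. The complex $\gamma_\phi\cM$ is compact along $\pr_1^{-1}(U)\setminus\Gamma$ by \eqref{orth}. It is compact along $\Gamma$, because (a) and \ref{summand}(a) embed $\Hom(\gamma_\phi\cM,\cN_\Gamma)$ in $\Hom(\cM,\pr_{1+}\cN_\Gamma)$. It is built from localizations of $\pr_1^!\cM$ outside divisors, so \ref{compact-coh} applies.
\end{proof}

\subsection{Generic coherence}

\begin{dfn}
A complex $\cM\in\sD(\fP)$ is \emph{$\eta$-overcoherent} if $\cM|\fP_\eta$ is overcoherent. By \ref{review}(f), this property is preserved by cones and by all the functors of the previous section.

A complex $\cM\in\sD(\fL^d)$ is \emph{generically coherent} (resp.\ \emph{generically lisse}) if there is a nonempty principal open set $V\subset\A^d$ such that $\cM_V$ is $Z$-coherent (resp.\ $Z$-lisse), where $Z=L^d\setminus V$.
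\end{dfn}

The argument for the next lemma is due to Caro \cite{Car16a}. We include it because the residue field $k((t))$ is not perfect.

\begin{lem}\label{generic}
An overcoherent module $\cF$ on $\widehat\A^d_\eta$ is $\cO_\Q$-coherent on a dense open set.
\end{lem}

\begin{proof}
Write $\cF=\varinjlim\cF^{(m)}$, where $\cF^{(m)}$ is obtained by extension of scalars from a coherent $\widehat\cD^{(m_0)}_\Q$-module. Choose a coherent lattice $\cG^{(m)}\subset\cF^{(m)}$. Generic freeness, applied to the graded module of a good filtration, gives a dense affine open set $V_m$ on which $\cG^{(m)}/\pi$ is $\cO$-free. On $V_m$, the sheaf $\cG^{(m)}$ is then the completion of a free $\cO$-module, of rank $r_m\le\infty$.

As $k((t))$ is uncountable, some rational point lies in every $V_m$. Lift it to a section over $\eta$. The fibers of the $\cF^{(m)}$ along this section are Banach spaces of rank $r_m$. The transition maps between them are continuous with dense image, because the operators of finite order are dense at each level. The limit of these spaces is finite dimensional, by overcoherence. By Baire's theorem, the map from level $m_0$ to some level $m_1$ has finite rank. So $r_m$ is finite and nonincreasing for $m\ge m_1$, and we may assume that it is constant.

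On $V_{m_1}\cap V_m$, the map $\cF^{(m_1)}\to\cF^{(m)}$ has dense image, and both modules are free of the same finite rank. It is therefore bijective. So the matrices of the operators $\underline\partial^{\langle\underline j\rangle_{(m)}}$ on $\cF^{(m_1)}$ are bounded on $V_{m_1}\cap V_m$. They are then bounded on $V_{m_1}$, since restriction is isometric. This holds for all $m$, so $\cF^{(m_1)}$ is a convergent isocrystal on $V_{m_1}$. It is equal to $\cF$ there, by \cite[3.1.1.1]{Car26}.
\end{proof}

\begin{lem}\label{finite}
Let $\cM$ be $T$-coherent, $\eta$-overcoherent and supported on a closed subset $Y$ of $P\setminus T$ with $\dim Y\le n$. For any $\phi\colon P\setminus T\to\A^n$, the complex $\phi_+\cM$ is generically lisse.
\end{lem}

\begin{proof}
Let $Y'$ be the graph of $\phi|Y$. Its boundary in $(P\times L^n)_\eta$ has dimension $<n$. So $Y'\cap\pr_2^{-1}(V)$ is closed in $\pr_2^{-1}(V)$ for some nonempty principal open set $V=L^n\setminus Z$ of $\A^n$. By \ref{graph}(c) and \ref{change}, the complex $(\gamma_\phi\cM)_{\pr_2^{-1}(V)}$ is $\pr_2^{-1}(Z)$-coherent. Hence $(\phi_+\cM)_V$ is $Z$-coherent. We conclude by applying \ref{generic} to its cohomology on $\widehat\A^n_\eta$ and shrinking $V$.
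\end{proof}

\begin{prop}\label{line}
Let $V=L^n\setminus Z$ be a nonempty principal open subset of $\A^n$, and let $f\colon\fL^n\to\fL^{n-1}$ forget the last coordinate $x$. If $\cE$ is $Z$-lisse and $\eta$-overcoherent, then $f_+\cE$ is generically coherent.
\end{prop}

\begin{proof}
1) We may assume that $\cE$ is a module, and we may restrict to any nonempty principal open set $V'\subset\A^{n-1}$. We can thus assume that $V$ is defined in $V'\times\A^1$ by $g\neq0$, with $g$ monic in $x$.

Following Abhyankar, consider the $V'$-morphism $\psi\colon V\to V'\times\A^1$ given by $x+g^{-p}$. It is finite and \'etale, so its graph is closed over $V'\times\A^1$. Put $Z_1=L^n\setminus(V'\times\A^1)$. By \ref{graph}(c) and \ref{change}, $\psi_+\cE$ is $Z_1$-coherent. On $\fL^n\setminus Z_1$ it is the direct image of $\cE$ by a finite \'etale lifting of $\psi$, so it is $Z_1$-lisse. By \ref{graph}(b), we have $f_+\psi_+\cE=f_+\cE$. We may therefore assume that $V=V'\times\A^1$.

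2) Let $\Spf R$ be one of the finitely many standard charts of $\fL^{n-1}$. As $R/\pi$ is factorial, the complement of $V'$ in this chart is defined by some $h\in R$. The strict neighborhoods $\{|h|\ge\rho,\ |x|\le1/\rho\}$ are affinoid. So the sections of $\varinjlim\cE$ over $\Spf R\times\fL$ form a finite projective $A_h\langle x\rangle^\dag$-module $E$, and the higher cohomology vanishes. By \ref{review}(b), $\varinjlim f_+\cE$ is computed by $\nabla\colon E\to E$, and likewise over the principal open subsets of the chart.

The module $E$ becomes free after shrinking the base. Indeed, write it as the image of an idempotent matrix $\Pi$. A closed disc over $\Omega$ has a principal ring of functions. So there are matrices $a,b$ on a disc of radius $\ee^u>1$ with $ab=\Pi$ and $ba=1$. Approximate them by matrices $a',b'$ over some $A_h[x]$. By \ref{interp}, $b'\Pi a'-1$ and $\Pi a'b'\Pi-\Pi$ have norm $<1$ for some $\|\cdot\|_{\eps,u}$. The columns of $\Pi a'$ are then a basis of $E$.

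3) Condition (S) of \ref{hyp} holds because $\cE$ is an isocrystal. As $f_+\cE$ is $\eta$-overcoherent, condition (F) holds after shrinking the base, by \ref{generic}. Apply \ref{Fredholm} on each chart. After shrinking $V'$, the cohomology sheaves $\cH$ of $\varinjlim f_+\cE$ are coherent over $\cO(\hdag Z')_\Q$, where $Z'=L^{n-1}\setminus V'$.

By \ref{limit}, it remains to see that $\cH$ is coherent over $\cD^\dag(\hdag Z')_\Q$. It is finitely presented over the ring $\cD(\hdag Z')_\Q$ of operators of finite order. So $\cH'=\cD^\dag(\hdag Z')_\Q\otimes_{\cD(\hdag Z')_\Q}\cH$ is coherent. Outside $Z'$, the module $\cH$ is a convergent isocrystal and $\cH'\to\cH$ is bijective (\cite[4.1.4]{Ber96}, \cite[3.1.1.1]{Car26}). By \ref{review}(d), $\cH'$ is coherent over $\cO(\hdag Z')_\Q$. Restriction outside $Z'$ is conservative on such modules, so $\cH'=\cH$.
\end{proof}

\section{The generic fiber criterion and the six operations}

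\subsection{Overcoherence and overholonomicity}

\begin{thm}\label{main}
Let $\fP$ be proper over $\fS$, and let $T$ be a divisor of $P$. A complex $\cM$ which is $T$-coherent and $\eta$-overcoherent is coherent.
\end{thm}

\begin{proof}
We may assume that $P$ is connected. Then the complement of any nonempty affine open subset of $P_\eta$ is a divisor. Let $\cM$ be supported on a closed subset $Y$ of $P\setminus T$. We argue by induction on $n=\dim Y$, for all $\fP$ and $T$ at once. The case $Y=\emptyset$ is trivial.

Call a complex \emph{small} if it satisfies the hypotheses of the theorem, for some divisor, with a support of dimension $<n$. By the induction hypothesis, a small complex $\cN$ is coherent. By \ref{graph}(c), each $\gamma_\phi\cN$ is small, so each $\phi_+\cN$ is coherent.

\medskip
1) Let $y$ be the generic point of an $n$-dimensional component of $Y$. \emph{There is a divisor $T_1\supset T$, containing the other components but not $y$, such that $\cM_{P\setminus T_2}$ is $T_1$-coherent for every divisor $T_2\supset T_1$.}

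To prove this we may enlarge $T$. We can thus assume that $P\setminus T$ is affine and that $Y$ is irreducible. Choose $\phi\colon P\setminus T\to\A^n$ dominant on $Y$. By \ref{finite} and \ref{unbranched}, there is a nonempty principal open set $V=L^n\setminus Z$ of $\A^n$ such that $\cE=(\phi_+\cM)_V$ is $Z$-lisse and the graph of $\phi|Y$ is unbranched over $V$. Put $T_1=P\setminus\phi^{-1}(V)$. For $i=1,2$, let $Y_i$ be the graph of $\phi$ on $Y\setminus T_i$.

By \ref{summand}(a), $\gamma_\phi(\cM_{P\setminus T_1})$ is a direct summand of $(\pr_2^!\cE)_{Y_1}$. So $\gamma_\phi(\cM_{P\setminus T_2})$ is a direct summand of $\pr_2^!\cE\otimes\un_{Y_2}$. By \ref{review}(d) and (e), it is $\pr_2^{-1}(Z)$-coherent. It is supported on $Y_1$, so it is $\pr_1^{-1}(T_1)$-coherent by \ref{change}. We conclude by applying $\pr_{1+}$ and \ref{graph}(a).

\medskip
2) Put $\cM'=\cM_{P\setminus T_1}$. By 1), the complex $\cM'_{T_2}$ is small for every divisor $T_2$ not containing $y$. \emph{For any affine open set $U\subset P_\eta$ and any $\phi\colon U\to\A^d$, the complex $\phi_+\cM'$ is generically coherent.}

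If $U\cap(Y\setminus T_1)$ does not dominate $\A^d$, then $\phi_+\cM'$ is generically zero. Otherwise, add coordinates to get a map $\phi'\colon U\to\A^n$ which sends $y$ to the generic point. By \ref{finite}, $\cE=(\phi'_+\cM')_V$ is lisse for some nonempty principal open set $V$. This settles the case $d=n$.

Suppose $d<n$, and let $f\colon\fL^n\to\fL^{n-1}$ forget the last coordinate. By \ref{line}, we can replace $V$ by some $V\cap f^{-1}(V')$ so that $f_+\cE$ is $(L^{n-1}\setminus V')$-coherent. Then $f_+\cE$ is small, hence coherent. With $T_2=P\setminus\phi'^{-1}(V)$, we have a triangle
\[\phi'_+(\cM'_{T_2})\to\phi'_+\cM'\to\cE,\]
whose first term is coherent. So $f_+\phi'_+\cM'$ is coherent. Its direct image on $\fL^d$ is then coherent, and it is $\phi_+\cM'$ by \ref{graph}(b).

\medskip
3) \emph{The complex $\cM'$ is coherent.} Let $U\subset P_\eta$ be an affine open set, and let $\phi\colon U\to\A^N$ be a closed immersion. By 2), \ref{graph}(b) and \ref{coh-compact}, the complex $\phi_+\cM'$ satisfies the hypothesis of \ref{Deligne}. It is therefore compact along $L^N$. By \eqref{orth}, \ref{graph}(a) and \ref{summand}(a), the map
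\[\Hom(\cM',\cN_U)=\Hom(\cM'_U,\cN_U)\longrightarrow\Hom(\phi_+\cM',\phi_+\cN)\]
is injective. So $\cM'$ is compact along $U$. Since such open sets cover $P_\eta$, it is compact along $P_\eta$. It is then coherent by \ref{compact-coh}.

\medskip
4) In particular, $\cM'$ is $T$-coherent. The triangle $\cM_{T_1}\to\cM\to\cM'$ shows that $\cM_{T_1}$ is $T$-coherent and $\eta$-overcoherent. It is supported on $Y\cap T_1$, which has fewer components of dimension $n$ than $Y$. We finish by induction on the number of these components.
\end{proof}

\begin{lem}\label{proper}
For each proper $\fP$, let $\fK(\fP)$ be a class of coherent complexes. Suppose that $\fK$ is stable under $\cM\mapsto\cM_Y$ and under inverse images by projections. Then its objects are overcoherent. If $\fK$ is also stable under $\DD$, they are overholonomic. If $\fK$ is given over every base and is stable under base change, the same holds after any base change.
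\end{lem}

\begin{proof}
On an arbitrary $\fX$, consider the complexes which are locally of the form $g^!\cM$, where $g\colon\fX\to\fP$ is any morphism and $\cM\in\fK(\fP)$. This class contains $\fK$ and is stable under inverse images. It is stable under base change if $\fK$ is.

If $\fX$ is affine, then $g$ factors through an immersion $i\colon\fX\to\fP\times\fL^N$ which is closed in $\fP\times\widehat\A^N_\fS$. The complex $\cM'=(\pr_1^!\cM)_X$ belongs to $\fK$, and $g^!\cM=i^!\cM'$. By the Berthelot--Kashiwara theorem, $i^!\cM'$ is coherent. Its localization outside a divisor $T$ of $X$ is $i^!(\cM'_{X\setminus T})$. By relative duality \cite[5.2.3.1]{Car26}, its dual is $i^!\DD\cM'$. So our class consists of coherent complexes and is stable under the operations required in \ref{review}(f).
\end{proof}

\begin{thm}\label{criterion}
Let $\fP$ be proper and smooth over $\fS$, let $T$ be a divisor of $P$, and let $\cM$ be a $T$-coherent complex. Then $\cM$ is overcoherent (resp.\ overholonomic, resp.\ overcoherent after any base change, resp.\ overholonomic after any base change) if and only if so is $\cM|\fP_\eta$.
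\end{thm}

\begin{proof}
The condition is necessary because $\fP_\eta$ is open in $\fP$. Conversely, let $\fK$ consist of the coherent complexes whose generic fiber has the property in question. By \ref{main}, it contains $\cM$ and is stable under localization outside divisors. It is then stable under $\cM\mapsto\cM_Y$, by taking cones. Inverse images by projections, duality and base change preserve coherence, and they commute with restriction to the generic fiber. So \ref{proper} applies in each case.
\end{proof}

\subsection{Lifting the six operations to the bounded Robba ring}

\begin{ntn}\label{system}
For each proper $\fP$, let $\fC(\fP_\eta)$ be a strictly full triangulated category of overcoherent complexes on $\fP_\eta$. We assume that $\fC$ is stable under $f^!$ and $f_+$, for all morphisms $f\colon\fP'\to\fP$ of proper formal schemes, and under $\cM\mapsto\cM_Y$, $\otimes$ and $\DD$. Let $\fC^\dag(\fP)$ be the category of all coherent complexes $\cM$ on $\fP$ such that $\cM|\fP_\eta\in\fC(\fP_\eta)$.

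A variety $Y$ over $k((t))$ is \emph{realizable} if it has an immersion into $P_\eta$ for some proper $\fP$. We then denote by $\fC^\dag(Y)$ the category of the objects of $\fC^\dag(\fP)$ which are supported on $Y$.
\end{ntn}

\begin{thm}\label{six}
With notation \ref{system}, the following properties hold.
\begin{enumerate}[(a)]
\item The category $\fC^\dag(\fP)$ contains every $T$-coherent complex whose generic fiber is in $\fC$. Its objects are overholonomic.
\item The system $\fC^\dag$ is stable under $f^!$, $f_+$, $\cM\mapsto\cM_Y$, $\otimes$ and $\DD$.
\item For $Y$ realizable, the category $\fC^\dag(Y)$ does not depend on $\fP$, up to canonical equivalence. These categories carry Grothendieck's six operations. Restriction to the generic fiber is conservative and commutes with the six operations.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion of (a), and stability under $\cM\mapsto\cM_Y$, follow from \ref{main}. Stability under $f_+$ and $\DD$ is clear, since these functors preserve coherence. The objects of $\fC^\dag$ are overcoherent by \ref{criterion}, so their inverse images are coherent. This gives stability under $f^!$. Overholonomicity then follows from \ref{proper}.

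Let $\cM,\cN\in\fC^\dag(\fP)$. The exterior product $\cM\boxtimes\cN$ is coherent. It is a shift of $\pr_1^!\cM\otimes\pr_2^!\cN$, so its generic fiber is in $\fC$. Its inverse image by the diagonal, which is a shift of $\cM\otimes\cN$, therefore lies in $\fC^\dag$.

For overholonomic complexes, independence of $\fP$ is proved in \cite[6.2.2, 6.2.3]{Car26}. The equivalences are the functors $f_+$ and $\cM\mapsto(f^!\cM)_Y$. They preserve $\fC^\dag$ by (b), and the second one commutes with $\otimes$ up to shift. If $g\colon Y'\to Y$ is induced by $f\colon\fP'\to\fP$, the operations are
\[g^!\cM=(f^!\cM)_{Y'},\quad g_+=f_+,\quad\DD_Y\cM=(\DD\cM)_Y,\quad g^+=\DD_{Y'}g^!\DD_Y,\quad g_!=\DD_Yg_+\DD_{Y'},\]
together with the shifted tensor product. They preserve $\fC^\dag$ by (b), and they commute with restriction to $\fP_\eta$. Conservativity is part of \ref{review}(c).
\end{proof}

By construction, $\fC^\dag$ is the largest system of coherent complexes with generic fibers in $\fC$. In particular, if $\fC$ is the restriction to generic fibers of one of the data of \cite[6.1.5]{Car26}, then $\fC^\dag(\fP)$ contains its value on each proper $\fP$.

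\begin{coro}\label{Frob}
With notation \ref{perf}, let $\fC_F(\fP_\eta)$ consist of the coherent complexes whose base change to $\cW$ lies in the thick triangulated category generated by the overholonomic complexes with a Frobenius structure. Then Theorem \ref{six} applies to $\fC_F$, and $\fC_F^\dag(\fP)$ contains:
\begin{enumerate}[(a)]
\item the module $\mathrm{sp}_*E$, for every overconvergent isocrystal $E$ on $(P\setminus T,P,\fP)/\Rb$ whose extension to $\Am$ has a Frobenius structure;
\item if $\fP$ is projective, every $T$-coherent complex whose base change to $\cW$ has a Frobenius structure and is holonomic outside $T$.
\end{enumerate}
In particular, these complexes and their tensor products are overholonomic.
\end{coro}

\begin{proof}
The residue field of $\cW$ is perfect, so the overholonomic $F$-complexes over $\cW$ are stable under the operations of \ref{system} \cite{CT12,Car15}. By \ref{descent}, the objects of $\fC_F$ are overcoherent. Hence $f^!$, $f_+$, $\cM\mapsto\cM_Y$, $\DD$ and $\boxtimes$ send them to coherent complexes. These operations commute with base change, so they preserve $\fC_F$. Restricting to the diagonal gives stability under $\otimes$.

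The complexes in (a) and (b) are $T$-coherent. Over $\cW$ they become overholonomic $F$-complexes, by \cite{CT12} in case (a) and by \cite{Car11} in case (b). By \ref{descent}, their generic fibers lie in $\fC_F$. We conclude by \ref{six}(a) and (b).
\end{proof}

We end by showing that the coherence of a single operation cannot be tested on the generic fiber. The example is a $p$-adic form of the small divisors in the Goursat problem \cite{Ler74}.

\begin{ex}\label{Goursat}
Put $q=1+t$, and consider the operator
\[\Lambda=\partial_x\partial_y\circ(x-y)(x-qy).\]
Let $\cM$ be the cone of right multiplication by $\Lambda$ on the ring of differential operators of $\widehat\A^2_\fS$. After a twist by a line bundle, it extends to a coherent complex on $\fL^2$. Let $i$ be the zero section. \emph{Then $i^!\cM$ is zero over $\Am$ but not over $\Rb$. In particular, it is not coherent.}

Indeed, up to shift, $\varinjlim i^!\cM$ is the cone of $\ell\mapsto\ell\circ\Lambda$. Here $\ell$ runs through the linear forms on polynomials such that $\|\ell(x^ay^b)\|_\eps$ decreases exponentially in $a+b$ for some $\eps$. On the generic fiber, $\|\cdot\|_\eps$ is replaced by $|\cdot|$.

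The operator $\Lambda$ preserves the homogeneous polynomials of degree $n$. Its matrix there is the product of the diagonal matrix $((a+1)(b+1))_{a+b=n}$ and of the tridiagonal matrix with constant diagonals $1$, $-(1+q)$, $q$. The latter has determinant $\pm(1+q+\dots+q^{n+1})$, which is a unit of $\cV[[t]]\{1/t\}$. So $\Lambda^{-1}$ has norm at most $(n+1)^2$ in degree $n$, and the cone vanishes over $\Am$.

Now define $\ell$ by $\ell(x^{p^s-2})=p^{p^s}$ for $s\ge1$, and by $\ell=0$ on the other monomials. Suppose that $\ell=\ell'\circ\Lambda$ over $\Rb$. The values of $\ell'$ converge on a common annulus $\rho<|t|<1$. For large $s$, we can therefore specialize $q$ to a primitive $p^s$th root of unity. Then $\Lambda$ kills the polynomial $(x^{p^s}-y^{p^s})/((x-y)(x-qy))$, on which $\ell$ takes the value $p^{p^s}$. This is a contradiction.
\end{ex}

\end{document}
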